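\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TLR}[1]{T^{\mathrm{LR}}_{#1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Associativity conditions for arbitrary quasigroups]{Associativity conditions for arbitrary quasigroups and left ideals of group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the fine associative spectra of all quasigroups, extending the theorem of Lehtonen and Waldhauser on linear quasigroups. Apart from the equality relation, the spectra correspond bijectively to pairs $(\Lambda,N)$, where $\Lambda$ is a rank-two subgroup of $\ZZ^2$ and $N$ is a left ideal, annihilated by $a+b-1$, in the integral group ring of an explicit group $G_\Lambda=\langle a,b\rangle$. There are continuum many spectra, yet medial quasigroups yield only the linear ones. With four undecided cases, we list the subgroups $\Lambda$ that carry a nonlinear spectrum. We also settle the conjecture of Hein and Huang on counting binary trees by left depths modulo $k$ and right depths modulo $\ell$: it holds if and only if $\min(k,\ell)\le 2$.
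\end{abstract}

\maketitle

\section{Introduction}

A product $x_1\circ\dots\circ x_n$ can be bracketed in many ways. The choice is immaterial for an associative operation, while for the arithmetic mean every choice gives a different function. Other operations identify some bracketings but not all. For example, the operation $x\circ y=x^2+\xi y^2$ on the field $\mathbb F_4=\{0,1,\xi,\xi^2\}$ satisfies
\begin{align}
x_1(x_2((x_3x_4)x_5))&\approx((x_1(x_2x_3))x_4)x_5,\label{eq:id1}\\
x_1((x_2x_3)(x_4x_5))&\approx((x_1x_2)(x_3x_4))x_5.\label{eq:id2}
\end{align}
If we add the constant $1$ to this operation, then the first identity survives and the second does not. The collection of all such \emph{bracketing identities} of an operation is its \emph{fine associative spectrum}; the study of these spectra goes back to Cs\'ak\'any and Waldhauser \cite{CW}.

This paper determines the fine spectra of quasigroups. By a theorem of Belousov \cite{Bel}, a quasigroup with a nontrivial bracketing identity is \emph{affine}: $x\circ y=\varphi_0(x)\,c\,\varphi_1(y)$ for an element $c$ and automorphisms $\varphi_0,\varphi_1$ of some group. Lehtonen and Waldhauser \cite{LW} settled the \emph{linear} case $c=1$, where the nontrivial spectra correspond to the rank-two subgroups $\Lambda$ of $\ZZ^2$, and they asked for the extension to affine quasigroups \cite[Problem~7.4]{LW}. More recently, Moura \cite{Mou} treated the operations $cxy$, $xyc$ and, for central $c$, $c\,\psi(xy)$, together with their analogues of higher arity. He used the description of bracketing identities by Thompson groups due to Geoghegan and Guzm\'an \cite{GG}.

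Our main result, Theorem~\ref{thm:main}, covers all quasigroups. To each $\Lambda$ we attach a group $G_\Lambda$ with generators $a,b$. The nontrivial spectra then correspond bijectively to the pairs $(\Lambda,N)$, where $N$ is a left ideal of $\ZZ G_\Lambda$ with $N(a+b-1)=0$. The proof has two main steps. First, even over a nonabelian group, the effect of the constant $c$ is controlled by the sum in $\ZZ G_\Lambda$ of the labels of the internal vertices of a binary tree. Second, every element annihilated by $a+b-1$ is a difference of two such sums. It follows that there are continuum many spectra, against countably many linear ones, and that medial quasigroups have only linear spectra.

The annihilator of $a+b-1$ is either zero or the second homotopy module of a presentation of Fibonacci type. The work of Gilbert and Howie \cite{GH} therefore gives an explicit list of the subgroups $\Lambda$ that carry nonlinear spectra (Theorem~\ref{thm:list}). This list falls short of being complete in one respect. For four subgroups of index $9$, membership is equivalent to a long-standing asphericity problem, which we do not solve. The main theorem itself has no exceptions.

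Finally, we turn to counting. Hein and Huang \cite{HH2} conjectured that binary trees, taken up to left depths modulo $k$ and right depths modulo $\ell$, are counted by the $(k+\ell-1)$-modular Catalan numbers. This was checked by computer for trees with at most $14$ leaves \cite[Section~2.5]{LW}. We prove the conjecture for $\min(k,\ell)\le2$ and disprove it for every other pair (Theorem~\ref{thm:HH}).

\section{Preliminaries}

\subsection{Bracketings and binary trees}

We identify the bracketings of $x_1\cdots x_n$ with the members of $\mathcal T_n$, the set of binary trees with $n$ leaves. For a quasigroup $\alg A=(A,\circ)$, the tree $T$ induces an operation $T^{\alg A}\colon A^n\to A$. The \emph{fine spectrum} $\sigma(\alg A)$ consists of the pairs $(T,T')$ with $T^{\alg A}=T'^{\alg A}$, and $s_n(\alg A)$ is the number of its classes on $\mathcal T_n$. A spectrum is \emph{nontrivial} if it is not the equality relation. Trees that are being compared always have the same number of leaves.

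The \emph{address} of a vertex is the word over $\{0,1\}$ that records the left and right steps from the root to it. The numbers of zeros and ones in the address $w_i$ of the $i$-th leaf are its \emph{left depth} $\lambda_T(i)$ and \emph{right depth} $\rho_T(i)$. Let $u_i$ be the address of the deepest common ancestor of the leaves $i$ and $i+1$. Then $u_1,\dots,u_{n-1}$ lists each internal vertex once, and we can write
\[
w_1=0^{q_0},\qquad w_i=u_i01^{p_i},\qquad w_{i+1}=u_i10^{q_i},\qquad w_n=1^{p_n}.
\]
We set $p_0=q_n=0$. The corresponding data of $T'$ carry primes.

\subsection{Grids}

A \emph{grid} is a rank-two subgroup of $\ZZ^2$. Let $\Lambda_{T,T'}$ be the subgroup generated by the vectors
\[
\delta_i=(\lambda_T(i)-\lambda_{T'}(i),\ \rho_T(i)-\rho_{T'}(i)),\qquad 1\le i\le n.
\]
For a subgroup $\Lambda\le\ZZ^2$, write $T\sim_\Lambda T'$ if $\Lambda_{T,T'}\subseteq\Lambda$. Given elements $a,b$ of a group, the \emph{label} $[w]$ of an address $w$ is the product obtained by substituting $a$ for $0$ and $b$ for $1$.

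\begin{theorem}[{\cite[5.4, 5.8, 5.20, 6.1, 6.6]{LW}}]\label{thm:LW}\leavevmode
\begin{enumerate}
\item If $T\ne T'$, then $\Lambda_{T,T'}$ is a grid, and every grid arises in this way.
\item For elements $a,b$ of a group, $\Lambda=\{(r,s):ba^rb^{-1}=ab^{-s}a^{-1}\}$ is a subgroup of $\ZZ^2$, and $T\sim_\Lambda T'$ if and only if $[w_i]=[w_i']$ for all $i$.
\item The fine spectra of linear quasigroups are the equality relation and the relations $\sim_\Lambda$ for grids $\Lambda$. If $\Lambda\neq\ZZ^2$, then $\sim_\Lambda$ has at least $2^{n-2}$ classes on $\mathcal T_n$.
\end{enumerate}
\end{theorem}

We call the spectra in (iii) \emph{linear}. The next computation is taken from the proof of \cite[Proposition~5.8]{LW}.

\begin{lemma}\label{lem:gap}
We have $T\sim_\Lambda T'$ if and only if $(q_i-q_i',\,p_i'-p_i)\in\Lambda$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
With $\delta_0=\delta_{n+1}=0$, this vector equals $\delta_{i+1}-\delta_i$.
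\end{proof}

\subsection{Belousov's theorem}

Groups are written multiplicatively unless they are modules. We use the following result in the form recorded in \cite[Section~1]{LW}.

\begin{theorem}[{\cite[Theorem~4]{Bel}}]\label{thm:Bel}
If $\sigma(\alg A)$ is nontrivial for a quasigroup $\alg A$, then $x\circ y=\varphi_0(x)\,c\,\varphi_1(y)$ for some group structure on $A$, some $c\in A$ and some $\varphi_0,\varphi_1\in\Aut(A)$.
\end{theorem}

\section{Equivalence of binary trees modulo a left ideal}

\begin{definition}
For a grid $\Lambda$, let
\begin{align*}
G_\Lambda&=\langle\, a,b\mid ba^rb^{-1}=ab^{-s}a^{-1}\text{ for all }(r,s)\in\Lambda\,\rangle,\\
M_\Lambda&=\{D\in\ZZ G_\Lambda: D(a+b-1)=0\}.
\end{align*}
For $T\in\mathcal T_n$, put $I(T)=[u_1]+\dots+[u_{n-1}]\in\ZZ G_\Lambda$. For a left ideal $N$ of $\ZZ G_\Lambda$, define
\[
T\sim_{\Lambda,N}T'\iff T\sim_\Lambda T'\ \text{ and }\ I(T)-I(T')\in N.
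\]
\end{definition}

By Theorem~\ref{thm:LW}(ii), the two relations coming from a basis of $\Lambda$ suffice to define $G_\Lambda$. Let $k$ and $\ell$ be the least positive integers with $(k,0),(0,\ell)\in\Lambda$.

\begin{lemma}\label{lem:basic}
The elements $a,b\in G_\Lambda$ have orders $k,\ell$. Moreover, $T\sim_\Lambda T'$ if and only if $[w_i]=[w_i']$ in $G_\Lambda$ for all $i$.
\end{lemma}

\begin{proof}
The assignment $a\mapsto(1,0)$, $b\mapsto(0,1)$ defines a homomorphism $G_\Lambda\to\ZZ^2/\Lambda$. Hence $ba^rb^{-1}=ab^{-s}a^{-1}$ holds in $G_\Lambda$ exactly when $(r,s)\in\Lambda$. This gives the orders, and Theorem~\ref{thm:LW}(ii) gives the rest.
\end{proof}

In particular, every element of $G_\Lambda$ is the label of an address. Put
\[
E_\Lambda=\{I(T)-I(T'):T\sim_\Lambda T'\}.
\]

\begin{lemma}\label{lem:ideal}\leavevmode
\begin{enumerate}
\item The set $E_\Lambda$ is a left ideal contained in $M_\Lambda$.
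\item There are trees with $\Lambda_{T,T'}=\Lambda$ and $I(T)=I(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $I(T)(a+b)$ is the sum of the labels of all vertices other than the root. Thus $I(T)(a+b-1)=\sum_i[w_i]-1$, and $E_\Lambda\subseteq M_\Lambda$ by Lemma~\ref{lem:basic}.

Given $g,h\in G_\Lambda$, choose an address with label $g$ that begins with $0^k$ and an address with label $h$ that begins with $1^\ell$. Some tree has leaves at both addresses. Attaching $T_1,T_2$ at these leaves gives a tree $T$, and attaching $T_1',T_2'$ gives a tree $T'$. Then
\begin{gather*}
\Lambda_{T,T'}=\Lambda_{T_1,T_1'}+\Lambda_{T_2,T_2'},\\
I(T)-I(T')=g\bigl(I(T_1)-I(T_1')\bigr)+h\bigl(I(T_2)-I(T_2')\bigr).
\end{gather*}
As $E_\Lambda=-E_\Lambda$, this proves (i). For (ii), choose $T_1,T_1'$ with $\Lambda_{T_1,T_1'}=\Lambda$, and take $g=h=1$, $T_2=T_1'$, $T_2'=T_1$.
\end{proof}

\begin{proposition}\label{prop:realise}
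Every relation $\sim_{\Lambda,N}$ is the fine spectrum of an affine quasigroup over an abelian group.
\end{proposition}

\begin{proof}
On the module $A=\ZZ G_\Lambda\oplus(\ZZ G_\Lambda/N)$, let $x\circ y=ax+c+by$ with $c=(0,1+N)$. By induction, $T^{\alg A}(x_1,\dots,x_n)=\sum_i[w_i]x_i+I(T)c$. The group acts faithfully on the first summand. So $T^{\alg A}=T'^{\alg A}$ if and only if $[w_i]=[w_i']$ for all $i$ and $I(T)-I(T')\in N$.
\end{proof}

\section{Affine quasigroups}

\subsection{Bracketings over affine quasigroups}

Let $\alpha,\beta,\mu$ be elements of a group, and put $\gamma=\alpha\mu\beta^{-1}$. Write $\langle w\rangle$ for the label of $w$ with respect to $\alpha,\beta$. For $T\in\mathcal T_n$, define
\begin{gather*}
\gamma_i=\langle u_i\rangle\gamma\langle u_i\rangle^{-1}\quad(1\le i<n),\\
\theta_i(T)=\gamma_1\cdots\gamma_{i-1}\langle w_i\rangle\quad(1\le i\le n),\qquad
\theta_{n+1}(T)=\gamma_1\cdots\gamma_{n-1}.
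\end{gather*}

\begin{lemma}\label{lem:theta}
The set $\Lambda=\{(r,s):\beta^s\mu\alpha^r=\mu\}$ is a subgroup of $\ZZ^2$. We have $T\sim_\Lambda T'$ if and only if $\theta_i(T)=\theta_i(T')$ for $1\le i\le n+1$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is the stabiliser of $\mu$ under an action of $\ZZ^2$. Since
\[
\gamma_i\langle w_{i+1}\rangle=\langle u_i\rangle\gamma\beta\alpha^{q_i}=\langle w_i\rangle\beta^{-p_i}\mu\alpha^{q_i},
\]
we have
\[
\theta_1=\alpha^{q_0},\qquad\theta_{i+1}=\theta_i\cdot\beta^{-p_i}\mu\alpha^{q_i}\quad(1\le i<n),\qquad\theta_{n+1}=\theta_n\cdot\beta^{-p_n}.
\]
For $0\le i\le n$, the factor introduced at step $i$ is the same for $T$ and $T'$ exactly when $(q_i-q_i',p_i'-p_i)\in\Lambda$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

For the rest of this section, let $\alg A$ be given by $x\circ y=\varphi_0(x)\,c\,\varphi_1(y)$ over a group $A$. Write $\iota_x$ for the inner automorphism $y\mapsto xyx^{-1}$, and $\varphi_w$ for the label of $w$ with respect to $\varphi_0,\varphi_1$. Put
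\begin{gather*}
\mu_{\alg A}=\varphi_0^{-1}\iota_c\varphi_1,\qquad
\Lambda(\alg A)=\{(r,s):\varphi_1^s\mu_{\alg A}\varphi_0^r=\mu_{\alg A}\},\\
c(T)=\varphi_{u_1}(c)\cdots\varphi_{u_{n-1}}(c).
\end{gather*}

\begin{proposition}\label{prop:affine}
We have $T^{\alg A}=T'^{\alg A}$ if and only if $T\sim_{\Lambda(\alg A)}T'$ and $c(T)=c(T')$. In particular, $\Lambda(\alg A)$ is a grid if $\sigma(\alg A)$ is nontrivial.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:theta} in $\Aut(A)$ to $\varphi_0,\varphi_1,\mu_{\alg A}$. Here $\gamma_i$ is conjugation by $\varphi_{u_i}(c)$, so $\theta_{n+1}(T)=\iota_{c(T)}$. Expanding the term by induction and then moving the constants to the right, we get
\begin{align*}
T^{\alg A}(x_1,\dots,x_n)&=\varphi_{w_1}(x_1)\,\varphi_{u_1}(c)\,\varphi_{w_2}(x_2)\cdots\varphi_{u_{n-1}}(c)\,\varphi_{w_n}(x_n)\\
&=\theta_1(x_1)\cdots\theta_n(x_n)\,c(T).
\end{align*}
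Setting all variables, or all but one, equal to $1$ shows that $T^{\alg A}$ determines $c(T)$ and $\theta_1,\dots,\theta_n$. Conversely, these data determine $T^{\alg A}$ and $\theta_{n+1}$. The last assertion follows from Theorem~\ref{thm:LW}(i).
\end{proof}

\subsection{The constant term}

If $A$ is nonabelian, then $G_\Lambda$ need not act on $A$ through $\varphi_0,\varphi_1$, and $c(T)$ is an ordered product. Nevertheless, $I(T)$ controls it. The argument adapts the classical proof that the kernel of a free crossed module embeds in its abelianisation (see \cite{BH}).

\begin{proposition}\label{prop:constant}
If $\Lambda=\Lambda(\alg A)$ is a grid, then $\sigma(\alg A)={\sim_{\Lambda,N}}$ for a left ideal $N\subseteq M_\Lambda$.
\end{proposition}

\begin{proof}
Consider the group
\[
P=\langle\,\alpha,\beta,\mu\mid\beta^s\mu\alpha^r=\mu\text{ for all }(r,s)\in\Lambda\,\rangle,
\]
and let $K$ be the normal closure of $\gamma=\alpha\mu\beta^{-1}$. Then $P/K=G_\Lambda$, with $\alpha\mapsto a$ and $\beta\mapsto b$.

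We claim that $K$ is free. The group $H=\Lambda/(k\ZZ\times\ell\ZZ)$ embeds in $\ZZ_k$ by $(r,s)\mapsto r$ and in $\ZZ_\ell$ by $(r,s)\mapsto-s$. In the generators $\alpha$, $\mu^{-1}\beta\mu$, $\mu$, the presentation of $P$ is that of $(\ZZ_k*_H\ZZ_\ell)*\ZZ$. Hence $P$ acts without inversion on a tree, with vertex stabilisers conjugate to $\langle\alpha\rangle$ or $\langle\beta\rangle$. By Lemma~\ref{lem:basic}, $K$ meets these stabilisers trivially. So $K$ acts freely on the tree and is a free group \cite[Chapter~I]{Ser}.

Let $\pi\colon P\to\Aut(A)$ send $\alpha,\beta,\mu$ to $\varphi_0,\varphi_1,\mu_{\alg A}$. Since $\pi(\gamma)=\iota_c$, the group $\pi(K)$ consists of inner automorphisms. As $K$ is free, there is a homomorphism $\kappa\colon K\to A$ with $\iota_{\kappa(x)}=\pi(x)$ for all $x\in K$. For $p\in P$, the elements $\pi(p)(c)$ and $\kappa(p\gamma p^{-1})$ induce the same inner automorphism. Therefore
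\[
z(p)=\pi(p)(c)\cdot\kappa(p\gamma p^{-1})^{-1}
\]
is central in $A$. For $x\in K$, replacing $p$ by $xp$ conjugates both factors by $\kappa(x)$, so $z(xp)=z(p)$. Thus $z$ is a function on $G_\Lambda$. Extend it to a homomorphism from the additive group $\ZZ G_\Lambda$ to the centre of $A$.

Now compute $\gamma_i$ and $\theta_i$ in $P$. We have $\varphi_{u_i}(c)=z([u_i])\,\kappa(\gamma_i)$, and hence
\[
c(T)=z(I(T))\cdot\kappa(\theta_{n+1}(T)).
\]
If $T\sim_\Lambda T'$, then $\theta_{n+1}(T)=\theta_{n+1}(T')$ by Lemma~\ref{lem:theta}. Consequently, by Proposition~\ref{prop:affine}, $T^{\alg A}=T'^{\alg A}$ if and only if $T\sim_\Lambda T'$ and $I(T)-I(T')$ lies in the additive group $N=E_\Lambda\cap\ker z$.

It remains to see that $N$ is a left ideal. Multiplying both sides of a valid identity by a new variable, on the right or on the left, gives a valid identity. It also multiplies $I(T)-I(T')$ on the left by $a$ or $b$, respectively. So $aN,bN\subseteq N$, and $a,b$ generate $G_\Lambda$ as a monoid.
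\end{proof}

\section{Trees, annihilators and groups of Fibonacci type}

We now prove that $E_\Lambda=M_\Lambda$, and then ask when this ideal is nonzero. Let $\Lambda^\op=\{(s,r):(r,s)\in\Lambda\}$. Interchanging $a$ and $b$ gives an isomorphism $G_\Lambda\to G_{\Lambda^\op}$. It carries $M_\Lambda$ to $M_{\Lambda^\op}$ and, by reflection of trees, $E_\Lambda$ to $E_{\Lambda^\op}$. For $m\ge1$ and $j\in\ZZ_m$, put
\[
\Lambda_{m,j}=\{(r,s):r+js\equiv0\pmod m\}.
\]
These are exactly the grids whose projection to the second coordinate is onto.

\subsection{The remaining grids}

\begin{lemma}\label{lem:generic}
If neither $\Lambda$ nor $\Lambda^\op$ has the form $\Lambda_{m,j}$, then $M_\Lambda=0$.
\end{lemma}

\begin{proof}
Here $\Lambda\subseteq d_0\ZZ\times d_1\ZZ$ with $d_0,d_1\ge2$. So $G_\Lambda$ maps onto the free product $\langle a\mid a^{d_0}\rangle*\langle b\mid b^{d_1}\rangle$. Let $|g|$ be the number of syllables in the reduced form of the image of $g$. Given $D=\sum D_gg\neq0$, choose $g$ with $D_g\ne0$ and $|g|$ maximal. By symmetry, we may assume that its reduced form does not end in a power of $a$. Then $|ga|,|gab^{-1}|>|g|$. The coefficient of $ga$ in $D(a+b-1)$ is therefore $D_g+D_{gab^{-1}}-D_{ga}=D_g\ne0$.
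\end{proof}

\subsection{The grids $\Lambda_{m,j}$}

Let $\Lambda=\Lambda_{m,j}$. It has the basis $(m,0),(-j,1)$, so $G_\Lambda=\langle a,b\mid a^m=1,\ ba^jb^{-1}=aba^{-1}\rangle$. Define $y_i$ for $i\in\ZZ_m$ by $b=y_1a^j$ and $y_{i+1}=ay_ia^{-1}$. The second relation becomes $y_1=y_2y_{1+j}$. Hence $G_\Lambda=S\rtimes\langle a\rangle$, where
\begin{equation}\label{eq:S}
S=\langle\, y_i\ (i\in\ZZ_m)\mid y_i=y_{i+1}y_{i+j}\ (i\in\ZZ_m)\,\rangle.
\end{equation}
For $g=sa^i$ with $s\in S$, we have
\begin{equation}\label{eq:children}
ga=sa^{i+1},\qquad gb=sy_{i+1}a^{i+j}.
\end{equation}

A \emph{word} will mean a possibly empty word in the letters $y_i$, without inverses, and $\bar v\in S$ is the value of the word $v$. Let $\Sigma$ be the semigroup with presentation \eqref{eq:S}. Results like the next one are known for the Fibonacci semigroups \cite{CRRT}.

\begin{lemma}\label{lem:semigroup}
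Every element of $S$ is the value of a word. If $\bar v=\bar v'$, then $vy_0=v'y_0$ in $\Sigma$.
\end{lemma}

\begin{proof}
Write $v\mathrel{\mathcal R}v'$ if $v,v'\in\Sigma$ generate the same right ideal. This equivalence is preserved by left multiplication. Since $y_i\in y_{i+1}\Sigma$ for all $i\in\ZZ_m$, all generators are equivalent. Hence $y_iy_h\mathrel{\mathcal R}y_iy_{i+j-1}=y_{i-1}$ for all $i,h$. By induction on length, all elements of $\Sigma$ are equivalent, and so $v\Sigma=\Sigma$ for every $v\in\Sigma$.

Applying $y_i\in\Sigma y_{i+j}$ a total of $m$ times gives $y_0=ey_0$ for some $e\in\Sigma$. As $y_0\Sigma=\Sigma$, the element $e$ is a left identity. For each $v\in\Sigma$ there is $v'$ with $vv'=e$, and then $(ve)(v'e)=e$. Thus $\Sigma e$ is a group with identity $e$, and $v\mapsto ve$ is a homomorphism $\Sigma\to\Sigma e$. It follows that $y_i\mapsto y_ie$ defines a homomorphism $S\to\Sigma e$, sending $\bar v$ to $ve$. So $\bar v=\bar v'$ implies $vy_0=vey_0=v'ey_0=v'y_0$.

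Finally, $e$ has value $1$ in $S$ and lies in $y_i\Sigma$. Hence each $y_i^{-1}$ is the value of a word.
\end{proof}

\begin{theorem}\label{thm:ann}
For every grid $\Lambda$, we have $E_\Lambda=M_\Lambda$.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:ideal} and~\ref{lem:generic} and symmetry, it suffices to prove $M_\Lambda\subseteq E_\Lambda$ for $\Lambda=\Lambda_{m,j}$.

Give the displayed letter of a word $vy_iv'$ the label $g=\bar va^i$. Replacing this letter by $y_{i+1}y_{i+j}$ is an \emph{expansion} of weight $g$. By \eqref{eq:children}, the new letters have labels $ga$ and $gb$, and no other label changes. The reverse step is a \emph{contraction} of weight $-g$. A \emph{derivation} is a finite sequence of such steps, and its weight is the sum of their weights. Appending a word to every term of a derivation preserves its weight, while prefixing a word $u$ multiplies the weight by $\bar u$ on the left.

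\emph{Step 1: a derivation from $y_0$ to itself has weight in $E_\Lambda$.}
We use the standard reduction from the theory of diagram groups \cite{GS}. Suppose that a contraction is immediately followed by an expansion. If the expansion acts on the letter just created, then the two steps cancel. Otherwise they can be interchanged, and each keeps its weight. So we may assume that all expansions precede all contractions. The two halves then describe trees $T,T'$ whose leaves carry the labels of the letters of the middle word. Thus $T\sim_\Lambda T'$, and the weight is $I(T)-I(T')$.

\emph{Step 2: a cocycle.}
If $\bar v=\bar v'$, then Lemma~\ref{lem:semigroup} gives a derivation from $vy_0$ to $v'y_0$. Let $\omega(v,v')\in\ZZ G_\Lambda/E_\Lambda$ be the class of its weight. To see that this is well defined, take a derivation of weight $D$ from $vy_0$ to itself, and a word $u$ with $\bar u\bar v=1$. Pass from $y_0$ to $uvy_0$, perform the given derivation behind $u$, and return along the same route. Step~1 gives $\bar uD\in E_\Lambda$, and so $D\in E_\Lambda$.

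Clearly $\omega(v,v')+\omega(v',v'')=\omega(v,v'')$. We also have $\omega(vu,v'u)=\omega(v,v')$ for every word $u$. Indeed, choose $u'$ with $\bar u=y_0\bar u'$, and a derivation from $uy_0$ to $y_0u'y_0$, of weight $D$, say. The route through
\[
vuy_0,\qquad vy_0u'y_0,\qquad v'y_0u'y_0,\qquad v'uy_0
\]
then has weight $\bar vD+\omega(v,v')-\bar v'D=\omega(v,v')$ modulo $E_\Lambda$.

\emph{Step 3: conclusion.}
For each $s\in S$, choose a word $v_s$ with value $s$, and put $f(sa^i)=\omega(v_sy_i,v_{sy_i})$. For $g=sa^i$ and $t=sy_{i+1}$, Step~2 and \eqref{eq:children} give
\begin{align*}
f(g)&=\omega(v_sy_i,\,v_sy_{i+1}y_{i+j})+\omega(v_sy_{i+1}y_{i+j},\,v_ty_{i+j})+\omega(v_ty_{i+j},\,v_{sy_i})\\
&=(g+E_\Lambda)+f(ga)+f(gb).
\end{align*}
Extend $f$ additively to $\ZZ G_\Lambda$. Then $D+E_\Lambda=-f(D(a+b-1))$ for all $D$. In particular, $M_\Lambda\subseteq E_\Lambda$.
\end{proof}

\subsection{Grids with a nonzero annihilator}

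Let $\mathcal H(m,t)$ be the presentation with generators $x_i$ and relations $x_ix_{i+t}=x_{i+1}$, for $i\in\ZZ_m$. It is \emph{aspherical} if its presentation complex has trivial $\pi_2$. The following classification is due to Gilbert and Howie \cite[Theorem~3.2]{GH} and builds on work of Edjvet \cite{Edj}. We use the form given in \cite[Section~2]{HW}, which includes the case $(8,3)$.

\begin{theorem}\label{thm:GH}
Let $m\ge2$ and $(m,t)\ne(9,4),(9,7)$. Then $\mathcal H(m,t)$ is nonaspherical precisely for the following pairs: $(m,0)$; $(m,2)$ and $(m,m-1)$ with $m\ge3$; $(2t-1,t)$ and $(2t-2,t)$ with $t\ge3$; and $(6,3)$, $(7,3)$, $(7,5)$, $(8,3)$, $(9,3)$, $(9,6)$.
\end{theorem}

\begin{theorem}\label{thm:list}
For $\Lambda=\Lambda_{m,j}$, the additive group $M_\Lambda$ is isomorphic to $\pi_2$ of the presentation complex of $\mathcal H(m,1-j)$. If $\Lambda$ is any grid such that neither $\Lambda$ nor $\Lambda^\op$ is $\Lambda_{9,3}$ or $\Lambda_{9,-3}$, then $M_\Lambda\ne0$ if and only if $\Lambda$ or $\Lambda^\op$ is one of
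\[
\Lambda_{m,\pm1}\ (m\ge2),\qquad\Lambda_{m,2}\ (m\ge3),\qquad\Lambda_{2h,h}\ (h\ge2),\qquad\Lambda_{m,-2}\ (6\le m\le9).
\]
\end{theorem}

\begin{proof}
The substitution $x_i=y_{-i}$ turns \eqref{eq:S} into $\mathcal H(m,1-j)$. In the universal cover of the presentation complex, index by $g=sa^i$ both the edge from $s$ to $sy_i$ and the $2$-cell at $s$ for the $i$-th relation. By \eqref{eq:children}, the boundary of this cell is $ga+gb-g$. So $M_\Lambda$ is the second homology group of the universal cover, which is $\pi_2$.

For $\Lambda=\ZZ^2$, the group $G_\Lambda$ is trivial and $M_\Lambda=0$. In terms of $j=1-t$, the families in Theorem~\ref{thm:GH} are $j=1$, $j=-1$, $j=2$, $2j=1$ and $j=m/2$. The six further pairs have $j=-2$ or $2j=-1$, and the two excluded pairs have $j=\pm3$. Since $\Lambda_{m,j}^\op=\Lambda_{m,j^{-1}}$ whenever $j$ is a unit, the list follows from this and Lemma~\ref{lem:generic}.
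\end{proof}

\section{The lattice of associative spectra of quasigroups}

The fine spectra of quasigroups are closed under intersections, as direct products show. They therefore form a complete lattice, whose least element is the equality relation. We can now describe all its other elements and their order.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an equivalence relation on binary trees other than equality. The following conditions are equivalent:
\begin{enumerate}
\item $\sigma=\sigma(\alg A)$ for some quasigroup $\alg A$;
\item $\sigma=\sigma(\alg A)$ for some affine quasigroup $\alg A$ over an abelian group;
\item $\sigma={\sim_{\Lambda,N}}$ for some grid $\Lambda$ and some left ideal $N$ of $\ZZ G_\Lambda$ with $N(a+b-1)=0$.
\end{enumerate}
Every pair $(\Lambda,N)$ as in \textup{(iii)} gives a nontrivial spectrum, and distinct pairs give distinct spectra. More precisely, ${\sim_{\Lambda,N}}\subseteq{\sim_{\Lambda',N'}}$ if and only if $\Lambda\subseteq\Lambda'$ and the natural map $\ZZ G_\Lambda\to\ZZ G_{\Lambda'}$ sends $N$ into $N'$. The spectrum $\sim_{\Lambda,N}$ is linear if and only if $N=M_\Lambda$.
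\end{theorem}

\begin{proof}
Theorem~\ref{thm:Bel} and Propositions~\ref{prop:affine} and~\ref{prop:constant} show that (i) implies (iii). Proposition~\ref{prop:realise} shows that (iii) implies (ii), and (ii) clearly implies (i).

By Lemma~\ref{lem:ideal}(ii), $\sim_{\Lambda,N}$ contains a pair with $\Lambda_{T,T'}=\Lambda$, so it is nontrivial. If ${\sim_{\Lambda,N}}\subseteq{\sim_{\Lambda',N'}}$, then this pair shows that $\Lambda\subseteq\Lambda'$. By Theorem~\ref{thm:ann}, every $D\in N$ equals $I(T)-I(T')$ for some $T\sim_{\Lambda,N}T'$, so its image lies in $N'$. The converse is immediate from the definition. Applying this criterion in both directions shows that the spectrum determines $(\Lambda,N)$. Finally, ${\sim_\Lambda}={\sim_{\Lambda,M_\Lambda}}$, so the last assertion follows from uniqueness and Theorem~\ref{thm:LW}(iii).
\end{proof}

Thus the grids with $M_\Lambda\neq0$, listed in Theorem~\ref{thm:list}, are exactly those that carry nonlinear spectra. The first two corollaries extend \cite[Corollaries~6.11 and~6.6]{LW} to all quasigroups.

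\begin{corollary}
Let $T_1\ne T_1'$ and $\Lambda=\Lambda_{T_1,T_1'}$. The identity $T_1\approx T_1'$ implies $T_2\approx T_2'$ in all quasigroups if and only if $\Lambda_{T_2,T_2'}\subseteq\Lambda$ and $I(T_2)-I(T_2')$ lies in the left ideal $N$ of $\ZZ G_\Lambda$ generated by $I(T_1)-I(T_1')$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\sim_{\Lambda,N}$ is the least spectrum that contains $(T_1,T_1')$.
\end{proof}

\begin{corollary}
If a quasigroup $\alg A$ is not a group, then $s_n(\alg A)\ge2^{n-2}$ for all $n$.
\end{corollary}

\begin{proof}
Since $M_{\ZZ^2}=0$, the only spectrum over the grid $\ZZ^2$ is that of a group. So $\sigma(\alg A)\subseteq{\sim_\Lambda}$ for some grid $\Lambda\ne\ZZ^2$, and Theorem~\ref{thm:LW}(iii) applies.
\end{proof}

In the linear case there are countably many spectra, and each is generated by one identity \cite[Remark~6.12]{LW}. Both statements fail in general.

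\begin{corollary}
Quasigroups have exactly $2^{\aleph_0}$ fine spectra. In particular, some of these spectra are not generated by finitely many bracketing identities within the class of quasigroups.
\end{corollary}

\begin{proof}
The upper bound is clear. Take $\Lambda=\Lambda_{8,2}$ and $G=G_\Lambda$. Then $S$ is the Fibonacci group $F(2,8)$, which is the fundamental group of a closed hyperbolic $3$-manifold \cite{HKM}. Its finite extension $G$ is therefore residually finite and nonelementary hyperbolic. By \cite{Ols}, every countable group embeds in a quotient of $G$. As there are $2^{\aleph_0}$ finitely generated groups, $G$ has $2^{\aleph_0}$ normal subgroups.

Choose $0\ne D\in M_\Lambda$, and a normal subgroup $H_0$ of finite index such that the support of $D$ maps injectively to $G/H_0$. The map $H\mapsto H\cap H_0$ on normal subgroups is countable-to-one, so $2^{\aleph_0}$ normal subgroups $H$ lie in $H_0$. For such $H$, let $N_H$ be the left ideal of those elements of $M_\Lambda$ that vanish in $\ZZ[G/H]$.

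Let $x\in H_0$. If $x\in H$, then $(x-1)D\in N_H$. Conversely, if $(x-1)D\in N_H$, then $xgH=g'H$ for some $g,g'$ in the support of $D$. Reduction modulo $H_0$ gives $g=g'$, so $x\in H$. Thus the ideals $N_H$ are distinct, and Theorem~\ref{thm:main} applies.
\end{proof}

A quasigroup is \emph{medial} if it satisfies $(xy)(uv)\approx(xu)(yv)$. By the Toyoda--Murdoch--Bruck theorem (see \cite{Bru}), this means that it is affine over an abelian group with $\varphi_0\varphi_1=\varphi_1\varphi_0$.

\begin{corollary}\label{cor:medial}
The fine spectrum of a medial quasigroup $\alg A$ does not depend on the constant $c$. In particular, it is linear.
\end{corollary}

\begin{proof}
Here $\Lambda=\Lambda(\alg A)=\{(r,s):\varphi_0^r\varphi_1^s=\mathrm{id}\}$ does not depend on $c$, and we may assume that it is a grid. The ring $\ZZ G_\Lambda$ acts on $A$ through the group ring of the finite abelian group $Q=\ZZ^2/\Lambda$, and $c(T)=I(T)c$. By Proposition~\ref{prop:affine}, it suffices to show that each $D\in M_\Lambda$ vanishes in $\ZZ Q$. So we must prove $\chi(D)=0$ for every complex character $\chi$ of $Q$.

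This is clear unless $\chi(a)+\chi(b)=1$. In that case $\chi(a)=\zeta$ and $\chi(b)=\zeta^{-1}$, where $\zeta^2=\zeta-1$ and $\zeta^3=-1$. It follows that $\Lambda\subseteq\ZZ(6,0)+\ZZ(1,1)$. The matrices
\[
X=\begin{pmatrix}\zeta&0&0\\0&1&0\\0&0&\zeta\end{pmatrix},\qquad
Y=\begin{pmatrix}\zeta&1&\zeta\\0&1&1\\0&0&\zeta\end{pmatrix}
\]
satisfy $X^6=1$ and $XYX=YXY$. For $a=X$ and $b=Y^{-1}$, these are the relations belonging to $(6,0)$ and $(1,1)$, so we obtain a representation of $G_\Lambda$. The basis vector $e_1$ is a common eigenvector with character $\chi$, and $(a+b-1)Ye_3=-e_1$. Hence $\chi(D)e_1=De_1=-D(a+b-1)Ye_3=0$.
\end{proof}

\begin{example}
Let $x\circ y=x^2+\xi y^2+1$ on $\mathbb F_4$. The maps $\varphi_0,\varphi_1$ are involutions whose product has order $3$, and so $\Lambda(\alg A)=\Lambda_{2,1}$. The two sides of \eqref{eq:id1} are $\sim_{\Lambda_{2,1}}$-equivalent, as are those of \eqref{eq:id2}. At $(0,\dots,0)$, both sides of \eqref{eq:id1} take the value $\xi^2$, whereas the sides of \eqref{eq:id2} take the values $0$ and $\xi$. Thus the spectrum is $\sim_{\Lambda_{2,1},N}$ with $N\ne M_{\Lambda_{2,1}}$, and it is nonlinear. All quasigroups of order at most $3$ are medial, so this example has the least possible order.
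\end{example}

\section{Left and right depths and modular Catalan numbers}

Let $\TLR{k,\ell,n}$ be the number of classes of $\sim_\Lambda$ on $\mathcal T_n$ for $\Lambda=k\ZZ\times\ell\ZZ$. By reflection, it is symmetric in $k$ and $\ell$. The \emph{modular Catalan numbers} are $C_{d,n-1}=\TLR{d,1,n}$. Hein and Huang gave a closed formula for them \cite[Theorem~1.1]{HH1} and conjectured \cite[Section~1.3]{HH2} that
\begin{equation}\label{eq:conj}
\TLR{k,\ell,n}=C_{k+\ell-1,n-1}\qquad\text{for all }n\ge1.
\end{equation}
The number $C_{d,n-1}$ counts the trees in $\mathcal T_n$ in which no address has the factor $10^d$ \cite[Proposition~3.3]{HH1}. Decomposing along the leftmost branch shows that $F=\sum_nC_{d,n-1}x^n$ equals $x/(1-B)$, where $B=x(1+B+\dots+B^{d-1})$. Equivalently,
\begin{equation}\label{eq:modcat}
F=x+FB,\qquad F-B=B^dF.
\end{equation}

\subsection{Trees as words}

Let $k,\ell\ge2$ and $d=k+\ell-1$. We use the $d$ letters $L_q$ $(q\in\ZZ_k)$ and $R_p$ $(p\in\ZZ_\ell)$, where $L_0=R_0$ is denoted by $Z$. Put $L=L_1$ and $R=R_1$. Give a vertex the letter $L_q$ if its address ends in exactly $q\geq1$ zeros, the letter $R_p$ if it ends in exactly $p\geq1$ ones, and give the root the letter $Z$. By Lemma~\ref{lem:gap}, two trees are $\sim_\Lambda$-equivalent exactly when their leaves spell the same word. The letters of the children of a vertex are given by the rules
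\[
L_q\to L_{q+1}R,\qquad R_p\to LR_{p+1}.
\]
Write $v\Rightarrow v'$ if $v'$ arises from $v$ by zero or more applications of these rules, and let $W(v)=\{v':v\Rightarrow v'\}$. Then $W(Z)$ has the length generating function $f=\sum_n\TLR{k,\ell,n}x^n$.

Shifting the subscript of the first letter is a bijection between any two sets $W(L_q)$. Shifting that of the last letter is a bijection between any two sets $W(R_p)$. So all these sets have generating function $f$. Note that
\[
L\Rightarrow ZR^{k-1},\qquad R\Rightarrow L^{\ell-1}Z,\qquad L_q\Rightarrow L_qR^k,\qquad R_p\Rightarrow L^\ell R_p.
\]
Hence $\Pi=W(L^{\ell-1}ZR^{k-1})$ lies in $W(R^k)\cap W(L^\ell)$. It follows that $W(L_q)\Pi\subseteq W(L_q)$ and $\Pi W(R_p)\subseteq W(R_p)$. Define
\[
U_L=W(L)\setminus W(L)\Pi,\qquad U_R=W(R)\setminus\Pi W(R).
\]
Let $n_0\le\infty$ be the least length of a word with two factorisations in the product $W(L)\,U_R$, or with two factorisations in the product $U_L\,W(R)$.

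\begin{lemma}\label{lem:count}
We have $\TLR{k,\ell,n}=C_{d,n-1}$ for $n<n_0$. If $n_0$ is finite, then $\TLR{k,\ell,n_0}<C_{d,n_0-1}$.
\end{lemma}

\begin{proof}
Let $f_L,f_R$ be the generating functions of $U_L,U_R$. Congruences are modulo $x^{n_0}$, and they are equalities if $n_0=\infty$.

Suppose that $\mathcal X\subseteq W(L_q)$ and $\mathcal X\Pi\subseteq\mathcal X$. Moving members of $\Pi$ from the second factor to the first shows that $\mathcal XW(R)=\mathcal XU_R$. By shifting the first letter, we see that factorisations in the latter product are unique for lengths below $n_0$. So passing from $\mathcal X$ to $\mathcal XW(R)$ multiplies the generating function by $f_R$, modulo $x^{n_0}$. Dually, if $\Pi\mathcal X\subseteq\mathcal X\subseteq W(R_p)$, then passing to $W(L)\mathcal X$ multiplies it by $f_L$.

Since $W(Z)=\{Z\}\cup W(L)W(R)$, we obtain $f\equiv x+ff_R$. Next, $\Pi W(R)=W(L^{\ell-1}ZR^k)$. The sets $W(ZR^i)\subseteq W(L_{k-i})$ are closed under appending members of $\Pi$, because $Z\Rightarrow ZR^k$. The sets $W(L^iZR^k)\subseteq W(R_{\ell-i})$ are closed under prefixing members of $\Pi$, because $Z\Rightarrow L^\ell Z$. Building up $L^{\ell-1}ZR^k$ from $Z$, first on the right and then on the left, gives the first congruence below; the second is its dual:
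\[
f-f_R\equiv f_L^{\ell-1}f_R^kf,\qquad f-f_L\equiv f_L^{\ell}f_R^{k-1}f.
\]
All three series have constant term $0$, so the three congruences determine their coefficients recursively. By \eqref{eq:modcat}, $f\equiv F$ and $f_L\equiv f_R\equiv B$.

If $n_0$ is finite, then each of $W(L)\times U_R$ and $U_L\times W(R)$ contains exactly $[x^{n_0}]FB=C_{d,n_0-1}$ pairs of total length $n_0$. Concatenation maps each of these two sets of pairs onto the words of length $n_0$ in $W(Z)$. At least one of the two maps is not injective.
\end{proof}

\subsection{The conjecture of Hein and Huang}

\begin{lemma}\label{lem:two}
If $k=2$, then $n_0=\infty$.
\end{lemma}

\begin{proof}
Suppose that $u,u\pi\in W(L)$ and $v,\pi v\in W(R)$, with $\pi$ nonempty. It suffices to prove $\pi\in\Pi$, for then $u\pi\notin U_L$ and $\pi v\notin U_R$.

Take a derivation tree of $\pi v$ from $R$, and consider the path to the first leaf of $v$. The subtrees hanging to the left of this path spell $\pi$, and their roots are left children. As $k=2$, this gives $h\Rightarrow\pi$ for some word $h$ over $\{L,Z\}$. Choose such an $h$ of minimal length. It has no factor $ZL^{\ell-1}Z$, since $L\to ZR\Rightarrow ZL^{\ell-1}Z$.

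Evaluate words in the free product $\langle\xi\mid\xi^\ell\rangle*\langle\eta\mid\eta^k\rangle$ by $L_q\mapsto\xi\eta^{1-q}$ and $R_p\mapsto\xi^{1-p}\eta$. The rules preserve values. Since $u$ and $u\pi$ have the same value, $h$ has value $1$. If $Z$ occurs $r\ge1$ times in $h$, then this value is $\xi^{e_0}\eta\,\xi^{e_1}\cdots\eta\,\xi^{e_r}$ with $1\le e_i\le\ell-1$ for $0<i<r$, which is not $1$. Hence $h=L^e$, where $e$ is a positive multiple of $\ell$.

The last letter of $u\pi$ belongs to a right child, so it is not $L$. The last letter of $h$ must therefore be expanded, and $\pi\in W(L^{e-1}ZR)$. Since $Z\Rightarrow L^\ell Z$, this set lies in $W(L^{\ell-1}ZR)=\Pi$.
\end{proof}

\begin{lemma}\label{lem:three}
If $k,\ell\ge3$, then $n_0\le2k+3\ell+2$.
\end{lemma}

\begin{proof}
Put
\[
u=L_2L^{\ell-1}Z,\qquad v=R^{k-1}R_2R^{k-1}Z,\qquad\pi=L^{\ell-1}uv.
\]
We have $L\to L_2R\Rightarrow u$. Using $L\Rightarrow LR^k$ and $R\to LR_2\Rightarrow ZR^{k-1}R_2$, we get $u\Rightarrow L_2L^{\ell-1}R^kZ\Rightarrow uv$. Hence $R\Rightarrow L^\ell R\Rightarrow\pi R$. Applying $R\Rightarrow L^\ell R\Rightarrow L^{\ell-1}uR$ to the first letter of $v$ gives $uv\Rightarrow u\pi$. Thus $u,u\pi\in W(L)$ and $R,\pi R\in W(R)$. The word $u\pi R$ has length $2k+3\ell+2$, and $R\in U_R$. It remains to prove $\pi R\in U_R$.

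We show that $\pi R$ has only one derivation tree from $R$. In a tree with at least two leaves, a leaf $L_q\ne Z$ is a left child and a leaf $R_p\ne Z$ is a right child. The first leaf is a left child and the last is a right child. A left child followed immediately by a right child in the list of leaves must be its sibling, and we may then contract the pair to its parent. In particular, the factor $L_2R_2$ cannot occur, since $k,\ell\ge3$ and it is not the right side of a rule. Now
\[
\pi R=L^{\ell-1}L_2L^{\ell-1}\,\underline Z\,R^{k-1}R_2R^{k-1}ZR.
\]
If the underlined leaf is a right child, then forced contractions lead to
\[
L^{\ell-1}\,\underline Z\,R^{k-2}R_2R^{k-1}ZR.
\]
If the new underlined leaf is a right child, we reach a word that begins with $R$. If it is a left child, we reach the factor $L_2R_2$. Both are impossible. So the original underlined leaf is a left child, and forced contractions lead to
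\[
L^{\ell-1}L_2L^{\ell-2}\,\underline Z\,R^{k-1}ZR.
\]
Here a right child would produce $L_2R_2$. So this leaf is a left child, and we reach $L^{\ell-1}L_2L^{\ell-1}\underline ZR$. Now a left child would produce the last leaf $L_{k-1}$, which is impossible. So we reach $L^{\ell-1}L_2RR$, then $L^{\ell-1}Z$, and finally $R$.

In this unique tree, the letter $L_2$ of $\pi R$ is a leaf with address $1^{\ell-1}00$. But every word in $\Pi W(R)=W(L^{\ell-1}ZR^k)$ has a derivation tree from $R$ with a vertex at $1^{\ell-1}0^k$. Since $k\ge3$, we conclude that $\pi R\in U_R$.
\end{proof}

\begin{theorem}\label{thm:HH}
Let $k,\ell\ge1$. Then \eqref{eq:conj} holds if and only if $\min(k,\ell)\le2$. If $k,\ell\ge3$, then it first fails at some $n\le2(k+\ell+1)+\min(k,\ell)$, and for this $n$ we have $\TLR{k,\ell,n}<C_{k+\ell-1,n-1}$.
\end{theorem}

\begin{proof}
For $\min(k,\ell)=1$, \eqref{eq:conj} holds by definition and symmetry. The other cases follow from Lemmata~\ref{lem:count}, \ref{lem:two} and~\ref{lem:three} and the symmetry in $k$ and $\ell$.
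\end{proof}

For $k=\ell=3$ the bound is $17$. Together with the computations in \cite{LW}, this places the first failure at $15$, $16$ or $17$ leaves.

\section{Open problems}

By Theorems~\ref{thm:main} and~\ref{thm:list}, the first problem is equivalent to deciding the asphericity of $\mathcal H(9,4)$ and $\mathcal H(9,7)$. This is recorded as open in \cite{HW}, and we know of no later solution.

\begin{problem}
Do the grids $\Lambda_{9,3}$ and $\Lambda_{9,-3}$ carry nonlinear spectra?
\end{problem}

\begin{problem}
Which of the spectra $\sim_{\Lambda,N}$ belong to finite quasigroups?
\end{problem}

\begin{problem}
Determine the numbers $\TLR{k,\ell,n}$ for $k,\ell\ge3$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bel} V.~D. Belousov, Balanced identities in quasigroups (in Russian), \emph{Mat. Sb. (N.S.)} 70(112) (1966), 55--97.

\bibitem{BH} R.~Brown, J.~Huebschmann, Identities among relations, in: \emph{Low-Dimensional Topology}, London Math. Soc. Lecture Note Ser. 48, Cambridge Univ. Press, 1982, 153--202.

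\bibitem{Bru} R.~H. Bruck, Some results in the theory of quasigroups, \emph{Trans. Amer. Math. Soc.} 55 (1944), 19--52.

\bibitem{CRRT} C.~M. Campbell, E.~F. Robertson, N.~Ru\v{s}kuc, R.~M. Thomas, Fibonacci semigroups, \emph{J. Pure Appl. Algebra} 94 (1994), 49--57.

\bibitem{CW} B.~Cs\'ak\'any, T.~Waldhauser, Associative spectra of binary operations, \emph{Mult.-Valued Log.} 5 (2000), 175--200.

\bibitem{Edj} M.~Edjvet, On the asphericity of one-relator relative presentations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994), 713--728.

\bibitem{GG} R.~Geoghegan, F.~Guzm\'an, Associativity and Thompson's group, \emph{Contemp. Math.} 394 (2006), 113--135.

\bibitem{GH} N.~D. Gilbert, J.~Howie, LOG groups and cyclically presented groups, \emph{J. Algebra} 174 (1995), 118--131.

\bibitem{GS} V.~Guba, M.~Sapir, Diagram groups, \emph{Mem. Amer. Math. Soc.} 130 (1997), no.~620.

\bibitem{HH1} N.~Hein, J.~Huang, Modular Catalan numbers, \emph{European J. Combin.} 61 (2017), 197--218.

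\bibitem{HH2} N.~Hein, J.~Huang, Variations of the Catalan numbers from some nonassociative binary operations, \emph{Discrete Math.} 345 (2022), 112711; arXiv:1807.04623.

\bibitem{HKM} H.~Helling, A.~C. Kim, J.~L. Mennicke, A geometric study of Fibonacci groups, \emph{J. Lie Theory} 8 (1998), 1--23.

\bibitem{HW} J.~Howie, G.~Williams, Fibonacci type presentations and 3-manifolds, \emph{Topology Appl.} 215 (2017), 24--34; arXiv:1605.06412.

\bibitem{LW} E.~Lehtonen, T.~Waldhauser, Associativity conditions for linear quasigroups and equivalence relations on binary trees, arXiv:2310.09184, version of November 20, 2026.

\bibitem{Mou} A.~Q. Moura, Group-product rigidity and Higman--Thompson reassociation groups, arXiv:2608.20703 (2026).

\bibitem{Ols} A.~Yu. Ol'shanskii, The SQ-universality of hyperbolic groups, \emph{Sb. Math.} 186 (1995), 1199--1211.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

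\end{thebibliography}

\end{document}
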